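# Shear-driven instability of twisted excitations in rotating cold atomic rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a thin rotating ring in a large magneto-optical trap is unstable to twisted density waves. We start from an exact equilibrium of the Vlasov–Poisson–Fokker–Planck equation, keep laser friction and diffusion, and use neither the paraxial nor the local-density approximation. Untwisted waves never grow, and rigid rotation never produces growth. For sheared rotation in a trap softer than harmonic, we prove that the ring loses stability at an explicit number of atoms, for any friction, and that no mode grows below it. In a harmonic trap of frequency $\omega_0$, a given azimuthal mode $l$ grows only if the friction rate satisfies $\alpha^2<4\omega_0^2(1-2/l)$, and it does grow once the ring is dense enough.

*Introduction.* Rescattered photons make the atoms of a large magneto-optical trap repel each other with a Coulomb law, so the cloud supports plasma-like waves [1,2]. When the beams are misaligned, a vortex force sets the atoms in orbit, and rings and orbiting clumps appear [1,3].

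Rodrigues, Terças and Mendonça [4] proposed that such a ring amplifies twisted phonons, which carry orbital angular momentum, while plane waves stay damped. Their argument treats the cloud as locally uniform and drops friction and diffusion. It represents rigid rotation by a drifting Maxwellian in a paraxial dispersion relation, whose plasma counterpart has since been revised [5]. Fluid modes of rigidly rotating clouds were studied in Ref. [6], and a ring instability of a collisionless point-vortex gas in Ref. [7]. We know of no derivation of an instability threshold for a ring sustained by the laser forces themselves.

Here we derive one. The selective growth of twisted waves proposed in Ref. [4] does occur, but it requires shear. We find two mechanisms, which are dissipative relatives of the negative-mass instability of particle beams [8] and of the diocotron instability [9]. The effect of weak collisions on the $l=1$ diocotron mode was treated in Ref. [10]. Our results, Eqs. (19), (20) and (23), are proved from the inhomogeneous kinetic equation at arbitrary fixed friction, in the limit of a thin ring.

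*Kinetic description.* Consider atoms of unit mass in a trap $U(r)$ that is uniform along $z$, with $N$ atoms per unit length. Their distribution obeys

$$
\begin{gathered}
\partial_tW+\mathbf v\cdot\nabla W-\nabla(U+\phi)\cdot\nabla_vW=\alpha\nabla_v\cdot\big[(\mathbf v-r\Omega\,\mathbf e_\theta)W+T\,\mathsf B\nabla_vW\big],\\
-\nabla^2\phi=Q\int W\,d\mathbf v ,
\end{gathered}\tag{1}
$$

where $Q>0$ measures the repulsion and $\alpha r\Omega(r)\mathbf e_\theta$ is the vortex force. In cylindrical components we take

$$
\Omega=\Omega_0\beta,\qquad \beta=(1+r^2/b^2)^{-1},\qquad \mathsf B=\mathrm{diag}(1,\beta,1).\tag{2}
$$

The length $b$ represents the finite size of the beams, and $b=\infty$ gives the usual linear vortex force [1]. The factor $\beta$ in the azimuthal diffusion is a modelling choice that makes the equilibrium explicit.

Let $\mathbf p=T^{-1/2}\big(v_r,(v_\theta-r\Omega)/\sqrt\beta,v_z\big)$. Then

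$$
W_0\propto e^{-p^2/2-\Phi/T},\qquad \Phi=V+\phi_0,\qquad V'=U'-r\Omega^2,\tag{3}
$$

is an exact steady state. The bracket in Eq. (1) vanishes on it, and so does the left-hand side, because $W_0$ is a function of $H-\Omega_0L+L^2/2b^2$. Here $H$ is the energy and $L=rv_\theta$. This is the ellipsoidal distribution of stellar dynamics [11]. For confining $V$, the potential $\phi_0$ is fixed by minimizing a strictly convex free energy.

The radial probability measure is $dm\propto\sqrt\beta\,e^{-\Phi/T}r\,dr$. The equilibrium repulsion is $E_0=-\phi_0'=\sigma\, m([0,r])/r$, with $\sigma=QN/2\pi$.

We write $\delta W=W_0\,h(r,\mathbf p,t)e^{il\theta+ikz}$, with $l\ge0$. Brackets $\langle\cdot\rangle$ denote averages over $W_0$, and $(f,h)=\langle\bar fh\rangle$. The average over $\mathbf p$ alone is $\Pi$, and $\rho=\Pi h$. Linearization gives

$$
\partial_th=\mathcal Lh\equiv-(il\Omega+\mathcal T)h+\mathcal Ch+\mathbf p\cdot\mathbf e,\qquad \mathcal C=\alpha(\nabla_p^2-\mathbf p\cdot\nabla_p),\tag{4}
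$$

$$
\mathcal T=\mathbf p\cdot\mathsf d-\frac{\Phi'}{\sqrt T}\partial_{p_1}+\Big(2\Omega\sqrt\beta+\frac{\sqrt T\beta p_2}{r}\Big)(p_2\partial_{p_1}-p_1\partial_{p_2}),\tag{5}
$$

where $\mathsf d=\sqrt T(\partial_r,\,il\sqrt\beta/r,\,ik)$. The perturbed field and potential are

$$
\mathbf e=-\frac1{\sqrt T}\Big(\psi',\frac{il\psi}{r\sqrt\beta},ik\psi\Big),\qquad \psi=\sigma\int g(r,r')\rho(r')\,dm(r').\tag{6}
$$

Here $g=I_l(|k|r_<)K_l(|k|r_>)$, which becomes $(r_</r_>)^l/2l$ at $k=0$, $l\ge1$.

The operator $\mathcal T$ is antisymmetric, $(h,\mathcal Ch)=-\alpha\|\nabla_ph\|^2$, and $\|h-\rho\|\le\|\nabla_ph\|$. As usual for Fokker–Planck operators [12], the closure of $\mathcal C-\mathcal T-il\Omega$ from smooth, compactly supported functions is maximal dissipative. This justifies the integrations by parts below.

*Damping without shear or twist.* If $l=0$ or $b=\infty$, then $l\Omega$ is constant and $\mathbf p\cdot\mathbf e=-\mathcal T\Psi$, with $\Psi=\psi/T$. For $l=k=0$ we keep $N$ fixed, so that $\langle h\rangle=0$. Pairing Eq. (4) with $h+\Psi$ gives

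$$
\frac12\frac{d}{dt}\big[\|h\|^2+(\Psi,\rho)\big]=-\alpha\|\nabla_ph\|^2,\tag{7}
$$

where the field energy $(\Psi,\rho)$ is non-negative. An undamped eigenmode must therefore have $h=\rho$. The part of Eq. (4) linear in $\mathbf p$ then gives $\mathsf d(\rho+\Psi)=0$. Hence $(\rho+\Psi,\rho)=0$ and $h=0$.

Thus all untwisted modes are damped, and so are all modes of a rigidly rotating cloud, ring-shaped or not. This is the familiar stability of rigid-rotor equilibria [13]. It excludes the mechanism of Ref. [4] for a thermal ring in rigid rotation: the drift of a single Maxwellian only Doppler shifts the waves.

*Slow twisted mode.* Now let $b<\infty$ and $l\geq1$. We assume that $U$ is smooth with bounded second derivatives, and that $V$ has a single well at $r=R$. Precisely, $V'$ equals $r(r-R)/(r+R)$ times a function bounded between two positive constants. A harmonic trap qualifies whenever $\Omega_0>\omega_0$.

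We use units $R=\Omega(R)=1$, put $x=r-1$, and define

$$
q=-\Omega'(1),\quad a=1-U''(1),\quad \nu^2=V''(1)=2q-a,\quad \beta_1=\beta(1)=1-\tfrac q2 .\tag{8}
$$

So $q$ is the shear, and $a>0$ means that the trap is softer than harmonic at the ring. The thin-ring limit is $T\to0$ with $\Gamma=\sigma/\sqrt T$ bounded. The bound is arbitrary, so the ring may be many Debye lengths wide. Constants $c,C>0$ are independent of $T$ and $\sigma$, and up to Eq. (13) also of $l$ and $k$.

We first collect some bounds. Since $V-V(1)\ge cx^2$ and $0\le E_0\le\sigma/r$,

$$
\frac{dm}{r\,dr}\le CT^{-1/2}e^{-cx^2/T}.\tag{9}
$$

The equilibrium density therefore satisfies $Qn_0\le C$, and $\Phi''$ and $\Phi'/r$ are bounded.

The logarithmic derivative of $dm/dr$ is $\beta/r-(V'-E_0)/T$. It is $O(T^{-1/2})$ for $|x|\le C\sqrt T$. Elsewhere it points towards the ring and exceeds $cT^{-1/2}$ in size. Hardy's inequality on the two tails, with Poincaré's inequality in between, gives

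$$
\|\chi-\langle\chi\rangle\|\le C\sqrt T\|\chi'\|\qquad\text{for any }\chi(r).\tag{10}
$$

The Bessel kernel obeys $g\le1/2l$ and $|\partial_rg|+(l/r+|k|)g\le C/r$. Thus $|\mathbf e|\le C\Gamma\|h\|$ for $r\ge1/2$. The region $r<1/2$ contributes exponentially little to $\|\mathbf e\|$, by Eq. (9) and $\int|\nabla\psi|^2r\,dr\le\sigma^2\|h\|^2/2$. For $(s-\mathcal L)h=f$ we obtain

$$
\mathrm{Re}\,s\,\|h\|^2+\alpha\|\nabla_ph\|^2\le\|\mathbf e\|\,\|\nabla_ph\|+\mathrm{Re}(h,f),\qquad\|\mathbf e\|\le C\Gamma\|h\|.\tag{11}
$$

Friction acts only on velocities, so we also need to control the density. We claim that any solution of $(s+il\Omega+\mathcal T-\mathcal C)h=f$ with $|\mathrm{Re}\,s|\le C$ satisfies

$$
\|h-\langle h\rangle\|+\min(1,K\sqrt T)\,\|h\|\le C\big(\|\nabla_ph\|+\|f\|\big),\qquad K^2=l^2+k^2.\tag{12}
$$

To prove this we adapt the hypocoercivity method of Ref. [14] to sheared flow. Put $w=s+il\Omega$, $\mathbf j=\Pi(\mathbf ph)$, $\mathcal D=\mathsf d^*\mathsf d$, $\chi=(1+\mathcal D)^{-1}\rho$ and $Z^2=\|\mathsf d\chi\|^2+\|\mathcal D\chi\|^2$. Pairing the equation with $\mathcal T\chi=\mathbf p\cdot\mathsf d\chi$ gives

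$$
Z^2=(\mathcal T^2\chi,h-\rho)-(\mathsf d\chi,(w+\alpha)\mathbf j)+(\mathcal T\chi,f).\tag{13}
$$

For the first term, use the complete metric $dr^2+r^2d\theta^2/\beta+dz^2$, in which $\mathsf d=\sqrt T\nabla$. From Eq. (5),

$$
(1-\Pi)\mathcal T^2\chi=T\sum_{ij}(p_ip_j-\delta_{ij})\nabla^2_{ij}\chi+O\big((1+p^2)|\mathsf d\chi|\big).
$$

The metric has bounded curvature, and $m$ has density proportional to $\beta e^{-\Phi/T}$ relative to its volume. Bochner's identity reads

$$
\|\mathcal D\chi\|^2=\|T\nabla^2\chi\|^2+\big(\mathsf d\chi,[T\,\mathrm{Ric}+\nabla^2(\Phi-T\ln\beta)]\,\mathsf d\chi\big).
$$

The matrix in brackets is bounded. The first term of Eq. (13) is therefore at most $CZ\|\nabla_ph\|$.

For the second term, $\bar w=2\,\mathrm{Re}\,s-w$, so it suffices to bound $\|w\,\mathsf d\chi\|$. Because $|\Omega'|\le C\sqrt\beta/r$, every radial function $\varphi$ obeys $|[\mathsf d,w]\varphi|\le C|\mathsf d\varphi|$. Pairing the continuity equation $w\rho=\mathsf d^*\mathbf j+\Pi f$ with $w\chi$ then gives

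$$
\|w\chi\|^2+\|\mathsf d(w\chi)\|^2\le\|w\chi\|\,\|f\|+\|\mathsf d(w\chi)\|\,(\|\mathbf j\|+CZ).
$$

Hence $\|w\,\mathsf d\chi\|\le C(Z+\|\mathbf j\|+\|f\|)$, and the real part of Eq. (13) yields $Z\le C(\|\nabla_ph\|+\|f\|)$.

Finally, $\|\rho-\chi\|\le Z$, and Eq. (10) gives $\|\chi-\langle\chi\rangle\|\le CZ$. The last two components of $\mathsf d\chi$, integrated over $1/2<r<2$, give $\min(1,K\sqrt T)|\langle\chi\rangle|\le CZ$. This proves Eq. (12).

Now fix $l$, keep $k$ bounded, and set $\lambda=s+il$. Every sequence $T\to0$ has a subsequence along which $\Gamma$ and $k$ converge. It suffices to argue along such subsequences, and the resulting error terms are uniform.

Write $x=\sqrt T(y+y_0)$ with $y_0=\Gamma/2\nu^2$. By Eq. (9) and compactness, $dm$ tends to $\mu(y)\,dy$, where

$$
F\equiv-\frac{\mu'}{\mu}=\nu^2y-\frac\Gamma2\int\mathrm{sgn}(y-y')\,\mu(y')\,dy'.\tag{14}
$$

The normalized solution is unique by convexity of the free energy, and is therefore even.

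A bounded sequence of functions $h$ has a weak limit. By Eq. (9), its moments against functions of polynomial growth in $(y,\mathbf p)$ converge. The limit of the equation $(s-\mathcal L)h=0$ is

$$
(\lambda+\mathcal T_0-\mathcal C)h=\frac\Gamma2\,p_1\!\int\mathrm{sgn}(y-y')\,\rho\mu\,dy'+\langle h\rangle\,\mathbf p\cdot\mathbf e_0,\tag{15}
$$

with $\mathcal T_0=p_1\partial_y-F\partial_{p_1}+2\sqrt{\beta_1}(p_2\partial_{p_1}-p_1\partial_{p_2})$. The vector $\mathbf e_0$ is constant and proportional to $\Gamma$. At $k=0$ it equals $(0,-i\Gamma/2\sqrt{\beta_1},0)$.

If $\langle h\rangle=0$, the right-hand side is $-\mathcal T_0\Psi$, with $\Psi''=-\Gamma\mu\rho$ and $(\Psi,\rho)\ge0$. The argument of Eq. (7) then applies. So for $\mathrm{Re}\,\lambda\ge0$, *Eq. (15) has no nonzero solution of zero mean.*

Let $Ph=\langle h\rangle$. We next show that there is a $\delta\in(0,1/2)$ such that, for small $T$,

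$$
\|h\|\le C\|(s-\mathcal L+P)h\|\qquad\text{whenever }\mathrm{Re}\,s>-\delta.\tag{16}
$$

Otherwise there is a sequence with $T\to0$, $\|h\|=1$, $(s-\mathcal L+P)h\to0$ and $\liminf\mathrm{Re}\,s\ge0$. By Eq. (11), $\mathrm{Re}\,s$ is bounded.

If $|\lambda|\to\infty$, division by $\lambda$ shows that $h$ tends weakly to zero. If $\lambda$ converges, the weak limit solves Eq. (15) with $Ph$ added on the left. Averaging gives $(\lambda+1)\langle h\rangle=0$, so the limit again vanishes.

In both cases $\langle h\rangle\to0$, and $\|\mathbf e\|\to0$ by dominated convergence. Equation (11) gives $\nabla_ph\to0$, and Eq. (12) then gives $\|h\|\to0$, a contradiction.

The operator in Eq. (16) is invertible for large $\mathrm{Re}\,s$, and hence throughout the half-plane. Put $h_s=(s-\mathcal L+P)^{-1}1$. Since $P$ has rank one, the spectrum of $\mathcal L$ in this half-plane consists of the zeros of $1-\langle h_s\rangle$.

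Average the equation for $h_s$ against a smooth cutoff that vanishes for $r<1/4$ and equals one for $r>1/2$. Uniformly in $s$, this gives

$$
1-\langle h_s\rangle=\frac{\lambda}{\lambda+1}+O(\sqrt T).
$$

By Rouché's theorem, *there is exactly one eigenvalue with $\mathrm{Re}\,s>-\delta$*, and $\lambda\to0$. Its eigenfunction has $\langle h\rangle=1$ and $\|h\|\le C$. It converges weakly to the unique unit-mean solution $h_0$ of Eq. (15) with $\lambda=0$.

*Negative-mobility instability.* We obtain the growth rate $\gamma=\mathrm{Re}\,s$ by projecting on the asymptotic phase of the circular orbit, as in the theory of limit-cycle oscillators [15]. Apart from noise, an atom in the equilibrium field obeys

$$
\dot\theta=L/r^2\equiv1+u,\qquad \dot v_r=L^2/r^3-U'+E_0-\alpha v_r,\qquad \dot L=-\alpha(L-r^2\Omega),\qquad \dot v_z=-\alpha v_z .
$$

Define $A=q/\nu^2$, $B=a/\alpha\nu^2$ and

$$
\xi=-l\big[A(v_r+\alpha x)+B(L-1)\big]+kv_z/\alpha .
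$$

Then $lu+kv_z+\dot\xi=l(\mathcal N-AE_0)$, where

$$
\mathcal N=u-A(L^2/r^3-U')+\alpha B(L-r^2\Omega).
$$

In $\mathcal N$, the coefficient of $L-1$ is $1-2A+\alpha B=0$. The coefficient of $x$ is $-2+(4-a)A-(2-q)\alpha B=0$. So $\mathcal N$ is quadratically small.

Multiply the linearized Eq. (1) by $(1-i\xi)e^{-il\theta-ikz}$ and the cutoff, and integrate. Diffusion drops out, since $\xi$ is linear in $\mathbf v$. Up to exponentially small terms,

$$
\lambda\big(1-i\langle\xi h\rangle\big)=ilA\mathcal R+\Big(Bl^2-\frac{k^2}\alpha\Big)\langle\psi\rangle-\big\langle[(lu+kv_z)\xi+il\mathcal N]\,h\big\rangle,\tag{17}
$$

where the total radial force is

$$
\mathcal R=\langle E_0\rho-\psi'\rangle=\sigma\iint\Big[\frac{\mathbf 1_{r<r'}}{r'}-\partial_rg\Big]\rho(r')\,dm(r)\,dm(r').\tag{18}
$$

The two jumps in this real kernel cancel at $r=r'$, so it is Lipschitz near the ring. Hence $\mathcal R$ is real up to $O(\sigma\sqrt T)$. To the same accuracy, $\langle\psi\rangle=\sigma I_l(|k|)K_l(|k|)$. Also $\langle\xi h\rangle=O(\sqrt T)$, and the last term of Eq. (17) is $O(T)$.

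If $\Gamma$ has a positive limit, that last term is $o(\sigma)$. If $\Gamma\to0$, then $h_0=1$ and the average is Gaussian, with $\langle y^2\rangle=1/\nu^2$ and

$$
u\simeq\sqrt{\beta_1T}\,p_2-qx,\qquad L-1\simeq\sqrt{\beta_1T}\,p_2+2\beta_1x .
$$

The term in $\mathcal N$ is then imaginary at order $T$, and

$$
\langle(lu+kv_z)\xi\rangle\simeq\alpha T(A^2+\beta_1B^2)l^2+Tk^2/\alpha .
$$

In either case $s=-il+O(\sigma+T)$, so the wave co-rotates with the ring, and

$$
\boxed{\ \alpha\gamma=\sigma I_l(|k|)K_l(|k|)\Big(\frac{a\,l^2}{\nu^2}-k^2\Big)-T\Big(\frac{\alpha^2q^2+\beta_1a^2}{\nu^4}\,l^2+k^2\Big)+o(\sigma+T)\ }\tag{19}
$$

with $I_lK_l$ replaced by $1/2l$ at $k=0$.

The quantity $-B$ is the angular mobility of an atom. For $a>0$, an atom pushed forward moves to a larger and slower orbit. Repulsion then gathers the atoms, while diffusion spreads them. A given helical mode grows at large $\sigma/T$ if its pitch satisfies $k^2/l^2<a/\nu^2$, and is damped if the inequality is reversed.

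For $a>0$, define

$$
\boxed{\ \sigma_c=2T\,\frac{\alpha^2q^2+\beta_1a^2}{a(2q-a)}\ }\tag{20}
$$

*Given $\epsilon>0$, the following holds for sufficiently small $T$. If $\sigma\ge(1+\epsilon)\sigma_c$, the mode $l=1$, $k=0$ grows. If $\sigma\le(1-\epsilon)\sigma_c$, no mode grows, whatever $l$ and $k$.*

The first statement follows directly from Eq. (19). For the second, the case $l=0$ is Eq. (7). Suppose that for some $l\ge1$ the spectrum meets $\mathrm{Re}\,s\ge0$. Then so does its boundary, where normalized approximate eigenfunctions exist.

For these, Eq. (11) gives $\|\nabla_ph\|\le C\Gamma$ and bounds $\mathrm{Re}\,s$. Equation (12) then gives $\min(1,K\sqrt T)\le C\Gamma$. Since $\Gamma=O(\sqrt T)$, we have $K\le C\sigma/T\le C$. On this bounded set Eq. (19) holds uniformly, and $I_lK_l\le1/2l$ makes $\gamma$ negative. This contradiction completes the proof.

The critical line density is $N_c=2\pi\sigma_c/Q$. It is finite for every $\alpha>0$, so the instability survives in overdamped traps. As an example, take $U'=\omega_0^2r(1+\beta)/2$ and $\Omega_0^2=3\omega_0^2$. Then $R=b$, $q=1$, $a=1/3$ and $\sigma_c=(18\alpha^2+1)T/5$.

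*Dissipative diocotron instability.* For a harmonic trap, $U=r^2/2$, we have $a=B=0$, $A=1/2$ and $\nu^2=2q$. Equation (19) shows that every fixed mode with $k\neq0$ is damped. At $k=0$ its leading term vanishes, and we need Eq. (17) to order $T$.

Let $\rho_e$ be the even solution of $\rho_e''=\Gamma\mu\rho_e$ with $\int\rho_e\mu\,dy=1$. It is positive and convex, and grows at most linearly. Using $F'=\nu^2-\Gamma\mu$, substitution in Eq. (15) verifies that

$$
h_0=\rho_e(y)+\Delta\Big(F(y)+\frac{q\,p_2}{\sqrt{\beta_1}}\Big),\qquad \Delta=-\frac{i\Gamma}{2q\alpha}.\tag{21}
$$

The first part is real and even. The second is imaginary, and represents a shift of $y$ by $\Delta$ at fixed $u$.

In this case $\xi=-l(v_r+\alpha x)/2$, $\mathcal N=-xu-ru^2/2$ and $y_0=\Gamma/4q$. The kernel in Eq. (18) is

$$
\tfrac12\big[1-x'-|x-x'|+l(x'-x)\big]+O(x^2+x'^2).
$$

Hence $\lambda=il\sigma/4+O(T)$. With $Y=\int y^2\rho_e\mu\,dy$, the four contributions to $\gamma/T$ in Eq. (17) have the limits

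$$
\begin{aligned}
T^{-1}\mathrm{Re}\,(il\mathcal R/2)&\to l(l-1)\,\Gamma\,i\Delta/4, &\qquad T^{-1}\mathrm{Re}\,(-il\langle\mathcal Nh\rangle)&\to-l\,\Gamma\,i\Delta/4,\\
T^{-1}\mathrm{Re}\,(i\lambda\langle\xi h\rangle)&\to\alpha ql^2y_0^2/2, & T^{-1}\mathrm{Re}\,(-l\langle u\xi h\rangle)&\to-\alpha ql^2(y_0^2+Y)/2 .
\end{aligned}
$$

In the first of these, $|x-x'|$ does not contribute, by parity. Adding them gives

$$
\gamma=\frac{\sigma^2\,l(l-2)}{8q\alpha}-\frac{\alpha ql^2}{2}\,TY+o(T).\tag{22}
$$

The first term is $\gamma_d^2/(\alpha q/2)$, where $\gamma_d=\sigma\sqrt{l(l-2)}/4$ is the classical growth rate of a circular vortex sheet [16]. The second describes the smearing of the wave by shear across the ring.

It remains to evaluate $Y$. Let $M=\int_0^y\mu$ and $M_e=\int_0^y\rho_e\mu$. From $F=\nu^2y-\Gamma M$ and $\rho_e'=\Gamma M_e$ we get

$$
\nu^2y\rho_e\mu=(\Gamma MM_e-\mu\rho_e)' .
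$$

Integrating over $y>0$ with weights $1$ and $y$ gives

$$
\nu^2\!\int_0^\infty\! y\rho_e\mu\,dy=\frac\Gamma4+\mu(0)\rho_e(0),\qquad \nu^2Y=1+2\Gamma\!\int_0^\infty\!\Big(\frac14-MM_e\Big)dy .
$$

Split the last integrand as $M_e(\tfrac12-M)+\tfrac12(\tfrac12-M_e)$ and integrate by parts. The first piece contributes $1-\rho_e(0)$ to $\nu^2Y$, and the second contributes $\Gamma\int_0^\infty y\rho_e\mu\,dy$. Thus

$$
\nu^2Y=\frac{\Gamma^2}{4\nu^2}+\vartheta,\qquad \vartheta=2-\rho_e(0)\Big[1-\frac{\Gamma\mu(0)}{\nu^2}\Big].
$$

Convexity gives $0<\rho_e(0)\le1$. At the maximum of $\mu$ we have $F'\ge0$, so $\Gamma\mu\le\nu^2$ everywhere. Therefore

$$
\boxed{\ \gamma=\frac{\sigma^2l}{32\,q\alpha}\big[4(l-2)-\alpha^2l\big]-\frac{\vartheta\,\alpha l^2T}{4}+o(T),\qquad1\le\vartheta\le2 .\ }\tag{23}
$$

*As $T\to0$, mode $l$ is damped for every $\Gamma$ if $\alpha^2\ge4(1-2/l)$. Otherwise it grows for every fixed $\Gamma$ with $\Gamma^2[4(l-2)-\alpha^2l]>16q\alpha^2l$.*

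In particular, $l=1$ and $l=2$ are always damped. Some fixed mode can be destabilized if and only if $\alpha<2\omega_0$, which is exactly the condition for a single atom to be underdamped in the aligned trap.

In conclusion, twisted waves can grow on a self-consistent rotating ring while all untwisted waves are damped, provided that the rotation is sheared. In a softening trap, the first unstable mode is a single co-rotating bunch, and Eq. (20) is the threshold for the whole spectrum. In a harmonic trap, growth requires $l\ge3$ and underdamped motion.

These results are linear and concern thin rings in the cylindrical model (1)–(2). A central core enters only as a static part of $U$. In the harmonic case we have not treated wavelengths comparable to the ring width. The $l=1$ mode resembles the orbiting clump of Ref. [1], but identifying the two would require a nonlinear, three-dimensional theory. The onset could be sought as a modulation of the fluorescence at the orbital frequency when $N$ crosses $N_c$.
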